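\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\lcs}{\operatorname{lcs}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\LF}{\operatorname{LF}}
\newcommand{\step}{\operatorname{step}}

\begin{document}
\title{\large\textbf{Computing LZ77 in Run-Compressed Space and Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a text of length $n$ with $z$ LZ77 phrases, and let $R$ be the number of runs in the Burrows--Wheeler transform (BWT) of its reverse. We show that the run-length BWT can be converted into the exact LZ77 factorization in $O((R+z)\log^2(2+n/R))$ time and $O(R)$ words of working space. This time is always $O(n)$, which answers a question of Nishimoto and Tabei, and for extremely repetitive texts it is polylogarithmic in $n$. As a consequence, LZ77 can be computed from the plain text in one pass, $O(n)$ time and $O(R\log n)$ bits, for every $R$ and every polynomial integer alphabet. All algorithms are deterministic.
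\end{abstract}

\section{Introduction}

A highly repetitive text may be far too large for main memory even when its compressed forms are small. Two standard such forms are the LZ77 factorization~\cite{ZL}, with $z$ phrases, and the run-length encoded Burrows--Wheeler transform~\cite{BW} (RLBWT), with $R$ runs. It is therefore natural to ask for compression algorithms whose working space is bounded by one of these measures.

Policriti and Prezza~\cite{PP} computed LZ77 in $O(R\log n)$ bits and $O(n\log R)$ time. They build the RLBWT of the reversed text and then convert it into LZ77. Practical and online variants with the same bounds followed~\cite{Ohno,BGI}, and both steps were later accelerated. Nishimoto, Kanda and Tabei~\cite{NKT} build the RLBWT in $O(n+R\log R)$ time. Nishimoto and Tabei~\cite{NT19} convert it in $O(n\min\{\log\log n,\sqrt{\log R/\log\log R}\})$ time, and ask whether $O(n)$ time is possible in $O(R)$ words. Their move structure~\cite{NT21} makes LF steps take constant time, but a backward search step still costs $O(\log\log_w\sigma)$ for word size $w$ and alphabet size $\sigma$. All these conversions visit every text position, however small their input and output are. Kempa's conversion~\cite{Kempa} takes $O(n/\log n+(R+z)\log^9n)$ time, but its space bound is $O(n/\log_\sigma n+R\log^8n)$ words.

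In this work we remove the walk through the text. The difficulty is that $z$ can be $\Omega(R\log n)$~\cite{NOP}, so neither the output nor a grammar for the text need fit in $O(R)$ words. Moreover, each phrase depends on the previous one, so the phrases cannot simply be found in a batch. With $O(R)$ words we obtain the following.
\begin{itemize}
\item The RLBWT of the reversed text is converted into the LZ77 factorization of $T$ in $O((R+z)\log^2(2+n/R))$ time. This is $O(R\log^3(2+n/R))$, and hence $O(n)$. The LZ77 factorization of the reversed text itself takes $O(R\log^2(2+n/R))$ time (Theorem~\ref{thm:conv}).
\item From the plain text, LZ77 is computed in one pass and $O(n)$ time (Theorem~\ref{thm:text}).
\end{itemize}
To our knowledge, these are the first algorithms in $O(R)$ words with compressed and with linear running time, respectively.

Our tool is Rauzy induction~\cite{Rauzy}. Grouping its steps into phases goes back to Zorich~\cite{Zorich}, and logarithmic potentials for such processes were used in~\cite{AHT,EN}. The closest work is by I and K\"oppl~\cite{IK}. They apply the induction to the RLBWT, locate $O(R)$ marked points in $O(R\log^2n)$ time, and obtain the LCP values at run boundaries by doubling in $O(R\log^4n)$ time, in order to list minimal unique substrings. Section~\ref{sec:phi} follows their plan and lowers these bounds to $O(R\log(2+n/R))$ and $O(R\log^2(2+n/R))$. Our main observation is that the \emph{intermediate} states of the induction contain the longest previous matches of all text positions. We show how to visit these states backwards, which is text order, without storing them.

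\subsection{Notation}

We use a word RAM with words of $\Theta(\log n)$ bits and an alphabet of integers bounded by $n^{O(1)}$. The output is a write-only stream and does not count as working space. Logarithms are binary.

The text $T[0..n)$ ends with a unique character $\$$. The LZ77 phrase starting at $i$ is a triple $\langle pos,len,c\rangle$, where $len$ is maximal such that $T[i..i+len)$ also occurs at some $pos<i$, and $c=T[i+len]$. The field $pos$ is void if $len=0$. The next phrase starts at $i+len+1$.

Let $\#$ be a new smallest character. \emph{Position} $j\in[0,n]$ stands for the prefix $P_j=\#T[0..j)$. We compare prefixes from right to left, and $\row(j)\in[0,n]$ is the rank of $P_j$; thus $\row(0)=0$. The BWT has $T[j]$ in row $\row(j)$ for $j<n$, and $\#$ in row $\row(n)$. It is the BWT of $V=\overleftarrow{\#T}$, and $R$ is its number of runs. With arithmetic modulo $n+1$, the permutations $\LF$ and $\phi$ are defined by
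\[
\LF(\row(j))=\row(j+1),\qquad \row(\phi(j))=\row(j)-1 .
\]
For $i\ne j$, $\lcs(i,j)$ is the length of the longest common suffix of $P_i$ and $P_j$. It is the minimum of the $\lcs$ values of consecutive rows between them. Put
\[
\Lambda=2+\lfloor n/R\rfloor,\qquad L=\log\Lambda .
\]
Then $n<R\Lambda=O(n)$, so $RL^c=O(n)$ for every constant $c$. Since $\log n\le\log R+L$, radix sort in base $R$ sorts $O(R)$ words in $O(RL)$ time. We freely use linear-time suffix and LCP array construction~\cite{KSB}, and constant-time range minima after linear preprocessing~\cite{BF}.

\section{Algorithm}

We represent $\phi$ by $O(R)$ intervals and delete positions from its right end, in $O(RL)$ phases. We then visit the phases in reverse order and output at most one phrase in each. The data structures are deferred to Section~\ref{sec:struct}.

\subsection{Exchanges and Phases}

A \emph{label} is a pair $(h,g)$, where $h$ is a nonnegative integer and $g$ is a nonnegative integer or $\infty$. Labels are combined by $(h,g)\oplus(h',g')=(h+h',\min\{g,g'\})$, with neutral element $(0,\infty)$. Fix a slope $\varepsilon\in\{+1,-1\}$. A \emph{ramp} is a function $o\mapsto(h,e+\varepsilon o)$ from an interval of offsets to labels. Restrictions, shifts and combinations of ramps are ramps.

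An \emph{exchange} is a cyclic permutation $f$ of $[0,N)$, with a label on each arc $p\to f(p)$, together with a partition of $[0,N)$ into intervals called \emph{bands}. On each band, $f$ is a translation and the labels form a ramp. A band has two \emph{copies}: the upper one is the interval itself, and the lower one is its image. The exchange is described by the lengths, the ramps, and the left-to-right lists of upper and of lower copies. Swapping the two lists gives $f^{-1}$, with the same labels on the reversed arcs.

An exchange is \emph{small} if $N=O(n)$ and it has $O(R)$ bands, each of length at most $\Lambda$. The last condition can always be enforced by $O(R)$ cuts, as in~\cite{BL}.

For $U\subseteq[0,N)$, the first-return map $f_U$ sends $p\in U$ to the first of $f(p),f^2(p),\dots$ that lies in $U$. Each of its arcs is labelled by the combination of the labels on the path it replaces. We have $(f^{-1})_U=(f_U)^{-1}$, and $(f_U)_{U'}=f_{U'}$ for $U'\subseteq U$.

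We now define a \emph{phase}, for $N\ge2$. Consider the last copy in each list. The band of the longer one is the \emph{winner} $a$; ties go to the upper list. We assume that this copy is upper, the other case being obtained by swapping the lists. Let $x$ be its length, and let $u\le x$ be the length of the last lower copy.

The lower copy of $a$ is the \emph{twin}. It is not last, since $f$ has no fixed point. The \emph{block} is the longest suffix of the lower list whose total length $\Delta$ is at most $x$. It is nonempty and does not contain the twin. The copy just before the block is the \emph{stopper}, and $y$ denotes its length. The phase is a \emph{spiral} if the stopper is the twin. Put
\[
q=\begin{cases}\lfloor x/\Delta\rfloor&\text{in a spiral,}\\1&\text{otherwise,}\end{cases}
\qquad x'=x-q\Delta,\qquad N'=N-q\Delta .
\]
In both cases $y>x'$. The phase shortens $a$ to its first $x'$ points and places the block immediately after the twin. It deletes $a$ if $x'=0$. If $\lambda(o)=(h,e+\varepsilon o)$ is the ramp of $a$, the label at offset $o\in[0,\Delta)$ of the block is combined with the ramp
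\begin{equation}\label{eq:beta}
\beta(o)=\bigoplus_{t=1}^q\lambda(x-t\Delta+o)=\bigl(qh,\ e+\min\{\varepsilon x',\varepsilon(x-\Delta)\}+\varepsilon o\bigr).
\end{equation}

\begin{lemma}\label{lem:phase}
A phase turns $f$ into $f_{[0,N')}$. Every boundary between two copies of a list that lies before $N'$ remains a boundary of that list.
\end{lemma}
\begin{proof}
The removed points are the last $q\Delta$ points of the upper copy of $a$. An arc from a surviving point enters them exactly when it ends in the block, say at $N-\Delta+o$. This point has offset $x-\Delta+o$ in $a$.

Outside a spiral, its image is the point of offset $x'+o$ in the twin, which survives. In a spiral, $f(p)=p-\Delta$ on $a$. The path then visits $N-t\Delta+o$ for $t=1,\dots,q$, and returns at $N'-\Delta+o$, which again has offset $x'+o$ in the twin. In both cases the endpoint is where the phase puts offset $o$ of the block, and the labels collected are~\eqref{eq:beta}. All other arcs are unchanged. Before $N'$, the lists change only by subdividing the interval formerly covered by the twin.
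\end{proof}

The \emph{sweep} of $f$ is the sequence of phases that ends with $N=1$. For each phase put
\[
\alpha=\log(x/u),\qquad \rho=\log\bigl(x/\max\{1,x'\}\bigr).
\]

\begin{lemma}\label{lem:count}
In the sweep of a small exchange, the sum of $1+\alpha+\rho$ over all phases is $O(RL)$.
\end{lemma}
\begin{proof}
We have $0\le\alpha,\rho\le L$. Bands never grow, so $\rho$ telescopes for each band and $\sum\rho=O(RL)$. The $O(R)$ phases that delete a band contribute $O(RL)$. In every other phase, $x\ge x'+u$ gives $x^2\ge4x'u$, that is, $\alpha+\rho\ge2$. It remains to bound $\sum\alpha$ over the non-deleting phases. Let $u^+$ be the value of $u$ in the next phase, and $1$ after the last phase.

After a non-deleting phase that is not a spiral, the last copies have lengths $x'$ and $y>x'$. Hence $u^+=x'$ and $\alpha=\rho+\log(u^+/u)$. After a non-deleting spiral, $u^+=\min\{x',u\}$, so $\log(u/u^+)\le\rho$. In a deleting phase, $\log(u/u^+)\le L$. The sum of $\log(u^+/u)$ over all phases telescopes and is at most $0$. Therefore $\sum\alpha=O(RL)$ over the non-spirals.

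In a non-deleting spiral, $\alpha=\rho+\log(x'/u)$. If $x'\le u$, this is at most $\rho$. Otherwise $a$ also wins the next phase, whose value of $\alpha$ is $\log(x'/u)$. That phase is not a spiral, because the copies after the twin have total length $\Delta>x'$. So the spirals also contribute $O(RL)$.
\end{proof}

A \emph{lookup} in an exchange on $[0,N)$ takes a point $p\ge N-\Lambda$ and returns $f(p)$, $f^{-1}(p)$ and the labels of the two arcs at $p$. The next two lemmas are proved in Section~\ref{sec:struct}.

\begin{lemma}\label{lem:fast}
The sweep of a small exchange can be executed in $O(RL)$ time and $O(R)$ words. Between any two phases, the current exchange can be read off in $O(R)$ time.
\end{lemma}

\begin{lemma}\label{lem:back}
The phases of the sweep of a small exchange can be visited from last to first in $O(RL^2)$ time and $O(R)$ words. During a visit the parameters of the phase are known, and a lookup in the exchange preceding the phase takes $O(L)$ time.
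\end{lemma}

\begin{lemma}\label{lem:batch}
Given a small exchange $f$ and a nonempty set $Q$ of $O(R)$ points, we can compute $f_Q$ with its labels in $O(RL)$ time and $O(R)$ words.
\end{lemma}
\begin{proof}
Cut the bands so that each point of $Q$ is a band. Shift the domain by $k=|Q|$, and assign to each $p\in Q$ a new point $p^*\in[0,k)$. Replace the arc $p\to f(p)$ by $p\to p^*$, with neutral label, and $p^*\to f(p)$, with the old label. The result is a small exchange whose first-return map on $[0,k)$ is a copy of $f_Q$.

The value $k$ is a boundary in both lists. By Lemma~\ref{lem:phase} it remains one while $N>k$, and a phase removes points of a single copy of the winner. So the sweep reaches $N=k$ exactly, and Lemma~\ref{lem:fast} applies.
\end{proof}

\subsection{Sampling the BWT}\label{sec:phi}

Let $g(j)=\lcs(j,\phi(j))$; note that $g(0)=0$. Label the arc $j\to\phi(j)$ by $(1,g(j))$. For any set $U$ of at least two positions, the arcs of $\phi_U$ join the elements of $U$ that are cyclically consecutive in row order. The arc that wraps around has $g$-label $0$. The $g$-label of every other arc is the $\lcs$ of its endpoints.

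\begin{lemma}\label{lem:phi}
The labelled permutation $\phi$ is an exchange with $R$ bands and slope $+1$. It can be computed from the RLBWT in $O(RL^2)$ time and $O(R)$ words. Afterwards, the last characters of any $O(R)$ prefixes can be found in $O(RL)$ time.
\end{lemma}
\begin{proof}
We recall the standard structure of $\phi$~\cite{KMP,GNP}. If $\row(j)$ is not the first row of a run, then $P_j$ and $P_{\phi(j)}$ are followed by the same character of $T$. Hence $\phi(j+1)=\phi(j)+1$ and $g(j+1)=g(j)+1$. So we obtain bands by cutting after the $R$ positions whose rows start a run.

\emph{Translations.} $\LF$ is an exchange whose bands are the runs, and sorting the runs by character gives its lower list. Label its arcs $(1,\infty)$ and apply Lemma~\ref{lem:batch} to the first and last rows of all runs. Summing the $h$-labels from row $0$ gives the positions of these rows. This determines the bands of $\phi$ and their translations. In the same way, Lemma~\ref{lem:batch} applied to $\phi$ gives the rows of any $O(R)$ positions. The last character of the prefix in row $k$ is the character of rank $k$ in the sorted BWT, so one merge gives all these characters.

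\emph{Short values.} We need $e_b=g(j_b)$ for the first position $j_b$ of each band $b$. Suppose that all values $\min\{e_b,k\}$ are known. The ramps $\min\{e_b,k\}+o$ agree with $g$ after truncation at $k$. Given $O(R)$ pairs of distinct positions, apply Lemma~\ref{lem:batch} with these ramps to their endpoints and to $0$. Range minima then give $\min\{\lcs(i,j),k\}$ for all the pairs, in $O(RL)$ time. Call this a \emph{$k$-batch}.

For $k=1$, the values $\min\{e_b,k\}$ come from comparing last characters. If $\lcs(i,j)\ge k$, then
\[
\min\{\lcs(i,j),2k\}=k+\min\{\lcs(i-k,j-k),k\},
\]
so one $k$-batch lets us double $k$. After $O(L)$ batches we can answer $D$-batches for $D=\Lambda^2$. If $D>n$ we are done.

\emph{Long values.} Otherwise we use a difference cover~\cite{BK}. The set
\[
C=\{j\in[0,n]: j\bmod D<\Lambda\ \text{ or }\ j\bmod\Lambda=0\}
\]
has $O(n/\Lambda)=O(R)$ elements. With one $D$-batch, name them so that distinct $i,j\in C$ have equal names exactly when $\lcs(i,j)\ge D$. For each residue modulo $D$ in $C$, write the names of its positions in decreasing order of position, and concatenate these strings. Each string ends at a position below $D$, whose name is unique. Thus a longest common prefix query on the concatenation returns $\lfloor\lcs(i,j)/D\rfloor$. Such queries take constant time after $O(R)$ preprocessing.

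Now let $(i,j)=(j_b,\phi(j_b))$ with $e_b\ge D$. Put $c=(i-j)\bmod\Lambda$ and $d=(i-c)\bmod D$. Then $i-d$ and $j-d$ are in $C$, so we know $m=\lfloor\lcs(i-d,j-d)/D\rfloor$. We have
\[
e_b=d+mD+\lcs(i-d-mD,\ j-d-mD).
\]
The last term is below $D$, and one more $D$-batch finds it for all bands.
\end{proof}

\subsection{Longest Previous Matches}

Let $f$ be either $\phi$, or its mirror image, in which point $p$ stands for position $n-p$ and the slope is $-1$. Cut its bands to make it small. For a point $j\ge1$, let $\ell(j)$ be the largest $\lcs$ between $j$ and a smaller point. If $\ell(j)>0$, a smaller point attaining it is a \emph{witness}. A \emph{probe} at $j$ returns $\ell(j)$ and, if it is positive, a witness.

\begin{lemma}\label{lem:probe}
Consider the phase of the sweep of $f$ that removes $[N',N)$, and let $j\in[N',N)$. A probe at $j$ reduces to two lookups in the exchange preceding the phase. Moreover, $\ell(j)\ge j-N'$ if the slope is $+1$, and $\ell(j)\ge N-1-j$ if it is $-1$.
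\end{lemma}
\begin{proof}
Among the smaller points, the largest $\lcs$ with $j$ is attained by a neighbour of $j$ in row order (cf.~\cite{CI}). Thus $\ell(j)$ is the larger $g$-label of the two arcs of $f_{[0,j]}$ at $j$, and the other endpoint of that arc is a witness.

Let $F=f_{[0,N)}$ be the exchange preceding the phase, so that $f_{[0,j]}=F_{[0,j]}$. By symmetry, let the winner $a$ come from the upper list. Then $j$ lies in the upper copy of $a$ and $F(j)<j$. Hence the outgoing arc at $j$ is the arc $j\to F(j)$ of $F$. Its $g$-label lies on the ramp of $a$, which is nonnegative at both ends of $a$. This gives the two inequalities.

For the incoming arc, let $j^*=j+m\Delta$ lie in $[N-\Delta,N)$, where $0\le m<q$. Going backwards from $j$, the cycle of $F$ visits $j+\Delta,\dots,j^*$ and then $F^{-1}(j^*)$. This last point belongs to a band of the block, so it is smaller than $N-x\le j$. It is therefore the source of the incoming arc. The $m$ arcs from $j^*$ to $j$ belong to $a$, so their minimum $g$-label is on the first or the last of them. Lookups at $j$ and $j^*$ thus give all the required values.
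\end{proof}

\subsection{Pseudocode}

Take $f=\phi$ and put $s(j)=j-\ell(j)$. For $i<j$, the string $T[i..j)$ has an occurrence starting before $i$ if and only if $s(j)\le i$. The function $s$ is nondecreasing, because $\ell(j+1)\le\ell(j)+1$, and $s(n)=n$. So the phrase starting at $i$ covers $T[i..j)$ for the least $j$ with $s(j)>i$. This gives the following procedure.

\begin{quote}
\textbf{Algorithm 1.}
\begin{enumerate}
\item Compute $\phi$ by Lemma~\ref{lem:phi}, and set $i\gets0$.
\item Visit the phases from last to first by Lemma~\ref{lem:back}. For the phase that removes $[N',N)$:
\begin{enumerate}
\item Probe $N-1$, and keep the answer for the next visit. If $s(N-1)\le i$, end this visit.
\item Find the least $j\in[N',N)$ with $s(j)>i$ by binary search.
\item Set $len\gets j-1-i$. If $len>0$, let $v$ be a witness of $j-1$ and set $pos\gets v-len$.
\item Append $(pos,len,j)$ to a buffer, and set $i\gets j$.
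\item If the buffer has $R$ entries or $i=n$, fetch their characters $T[j-1]$ by Lemma~\ref{lem:phi}, output the phrases, and empty the buffer.
\end{enumerate}
\end{enumerate}
\end{quote}

\begin{lemma}\label{lem:correct}
Algorithm 1 outputs the LZ77 factorization of $T$, and $z=O(RL)$.
\end{lemma}
\begin{proof}
The visited ranges partition $[1,n]$ from left to right. We claim that when a visit begins, $i$ is the start of the first phrase not yet found, and $s(j)\le i$ for all $1\le j<N'$. This holds initially, and it is preserved if the visit ends in step (a).

Otherwise step (b) finds the end of the phrase. If $len>0$, then $\ell(j-1)\ge len$, so $v-len<i$ is a valid source. The witness $v$ comes from a probe in this visit or, if $j=N'$, from the answer kept in the previous one. By Lemma~\ref{lem:probe}, $s(N-1)\le N'\le j$, so the claim holds again after step (d). After the last visit we have $i\ge s(n)=n$.

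Each visit yields at most one phrase, so $z=O(RL)$ by Lemma~\ref{lem:count}.
\end{proof}

\section{Structures}\label{sec:struct}

We store a list of copies in binary trees whose leaves are the copies, and we link the two leaves of each band. Every node stores its \emph{weight}, the total length of its leaves. It also stores a \emph{tag}, a ramp on the interval covered by its leaves, with offsets measured from the left end of that interval.

The label of an arc is the combination of all tags on the paths from the two leaves of its band to their roots, each evaluated at the corresponding point. Initially the upper leaves carry the ramps and all other tags are neutral. A tag can be pushed to the two children of its node in constant time.

\subsection{Executing the Sweep}

\begin{proof}[Proof of Lemma~\ref{lem:fast}]
Each list is a stack of trees, with the rightmost tree on top. Initially every copy is a tree by itself. To \emph{open} the top tree, we push down the tag of its root and replace it by its two subtrees. Before each phase we open top trees until both are leaves, which identifies the winner. Assume again that it comes from the upper list.

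\emph{Finding the block.} We repeat the following on the lower stack. If the top tree can be popped without the popped weight exceeding $x$, pop it. Otherwise open it, or stop if it is a leaf. That leaf is the stopper.

Let $t_1,\dots,t_k$ be the trees popped before the first opening, numbered from right to left. Thus $k\ge1$, and $t_1$ is a leaf of weight $u$. Let $t'_1,\dots,t'_{k'}$ be the other popped trees, numbered from left to right. They are the right subtrees hanging off the path from the first opened root to the stopper.

Each of the two sequences, if nonempty, is merged into one tree. We join its first tree with the second, the third with the fourth, and so on, and then join the results one by one in the same order. Joining the two outcomes gives a tree for the block. All joins respect the order of the list and create nodes with neutral tags.

\emph{Moving the block.} The upper leaf of $a$ is a root; let $\theta$ be its tag. Outside a spiral, combine the tag of the block with $o\mapsto\theta(x'+o)$. Then replace the twin by a node with the same weight $x$ and the same tag. Its children are the shortened twin, with neutral tag, and the block. The block thereby inherits the remaining part of~\eqref{eq:beta}, and no ancestor of the twin changes.

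In a spiral the twin is a root too, so $\beta$ is known. We combine the tag of the block with $\beta$ and join the block to the shortened twin. In both cases we shorten the upper leaf of $a$. If $x'=0$, both leaves of $a$ are removed and the block takes the place of the last node created, absorbing its tag.

Every tree has weight at most $\Lambda$, the space is $O(R)$, and a traversal reads off the exchange. A phase creates at most $k+k'$ internal nodes, and each opening destroys one. So it suffices to show that $\sum(k+k')=O(RL)$.

\emph{The potential.} We adapt the analysis of pairing heaps~\cite{FSST}. Give a weight to each gap between consecutive leaves of a list. Inside a tree, it is the weight of the lowest common ancestor of the two leaves. Between trees, it is the total weight of the tree on its left and of all trees on its right, capped at $\Lambda$. Let $\Psi$ be the sum of the logarithms of all gap weights. Then $0\le\Psi=O(RL)$, and openings do not change $\Psi$.

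Consider the $k+k'$ gaps immediately to the left of the popped trees. No other gap gains weight in the phase, because the twin is replaced by a tree of weight at most $x$. Writing $|t|$ for the weight of $t$, put
\[
S_i=|t_1|+\dots+|t_i|,\qquad S'_i=y+|t'_1|+\dots+|t'_i| .
\]
Before the phase, the gap between $t_i$ and $t_{i-1}$ has weight $S_i$ for $2\le i\le k$. The gap left of $t_k$ has weight at least $y$, and the gap left of $t'_i$ has weight at least $S'_i$.

Now consider the $k-1$ nodes that merge $t_1,\dots,t_k$. The first pair has weight at most $S_2$. For $2\le i\le k/2$, the $i$-th pair has weight
\[
S_{2i}-S_{2i-2}\le\frac{S_{2i}^2}{4S_{2i-2}}\le\frac{S_{2i-1}}{4}\Bigl(\frac{S_{2i}}{S_{2i-2}}\Bigr)^2,
\]
and the node attaching it has weight at most $S_{2i}$. A last unpaired tree is attached by a node of weight at most $S_k$. Hence the logarithms of the weights of these nodes sum to at most
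\[
\sum_{i=2}^k\log S_i+2\log(S_k/S_1)-k+3 .
\]
If $k'\ge1$, the same bound holds for the second sequence, with $S'_i$ and $k'$.

We have $\log(S_k/S_1)\le\alpha$. Since $y\ge\max\{1,x'\}$, we also have $\log(x/y)\le\rho$ and $\log(S'_{k'}/S'_1)\le1+\rho$. The at most two remaining new nodes have weight at most $x$. They replace the gaps left of $t_k$ and $t'_1$, of weight at least $y$. Altogether $\Psi$ increases by at most
\[
2\alpha+4\rho+8-(k+k').
\]
Summing over the phases and applying Lemma~\ref{lem:count} gives $\sum(k+k')=O(RL)$.
\end{proof}

\subsection{Reversing the Sweep}

The trees above can be deep, so lookups use a second representation. We reverse the sweep by checkpointing and recomputation, as in~\cite{Bennett}.

\begin{proof}[Proof of Lemma~\ref{lem:back}]
Let $H=\min\{\lceil L\rceil,R\}$. Given a small exchange, cut each list greedily into \emph{slots} of total length in $[\Lambda,2\Lambda)$; the last slot may be shorter. Store each slot as a red--black tree with weights, tags and parent pointers, and record its left endpoint. This takes $O(R)$ time. A slot has $O(\min\{\Lambda,R\})$ leaves, so its height is $O(H)$.

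A block meets at most two slots, namely the last ones. Once the block is removed, inserting it at the twin preserves the length of the twin's slot, except in a spiral. In that case the slot is last and gets shorter. So left endpoints never change, and the bounds on slot lengths persist.

Climbing from a leaf gives its position and its accumulated tag in $O(H)$ time. A lookup consists of a descent in one of the last two slots of each list and $O(1)$ climbs. A phase consists of $O(1)$ descents, climbs, splits and joins, with tags pushed down before any node is restructured. Both take $O(H)$ time.

Call $\lceil R/H\rceil$ consecutive phases a \emph{segment}. Given the exchange at the start of a segment, we build the slots and execute the segment, logging the parameters of the phases and all overwritten words. Undoing the log visits these phases backwards. This takes $O(R)$ time and words, apart from the lookups.

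Count the phases with one sweep, and divide the segments into \emph{groups} of $H$. By Lemma~\ref{lem:count} there are $O(L)$ groups, and we process them from last to first. For a group $G$, run the algorithm of Lemma~\ref{lem:fast} from the beginning up to the start of $G$, and save its $O(R)$-word state. For each segment of $G$, from last to first, resume from a copy of that state, advance to the start of the segment, read off the exchange, and proceed as above.

Let $t_G$ be the time that Lemma~\ref{lem:fast} spends inside $G$, so that $\sum_Gt_G=O(RL)$. The group costs $O(RL+H(R+t_G))$, and the sum over all groups is $O(RL^2)$.
\end{proof}

\subsection{Building the RLBWT}

To start from the plain text, we need the construction of~\cite{NKT} without its $R\log R$ term. This term matters only when $R>n/\log n$. In that range we merge the text in pieces as in~\cite{FGM}, and batch the rank queries as in~\cite{MNN}.

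\begin{lemma}\label{lem:build}
The RLBWT can be built in one left-to-right pass over $T$, in $O(n)$ time and $O(R)$ words.
\end{lemma}
\begin{proof}
Assume first that $n$ is known. Let $B_j$ be the BWT defined by $P_0,\dots,P_j$ alone, with $\#$ in the row of $P_j$, and let $R_j$ be its number of runs. Deleting $\#$ from $B_j$ leaves a subsequence of $B_n$, so $R_j\le R+2$. Also $R_{j+1}\le R_j+2$.

The algorithm of~\cite{NKT} is online. After $j$ characters it holds $B_j$ as a list of $O(R_j)$ equal-letter strings, having used $O(j+R_j\log R_j)$ time and $O(R)$ words. Let $\tau=\lceil\log n\rceil$ and $b_0=\lceil n/\tau\rceil$. We run this algorithm, counting the runs after every $b_0$ characters, until the count exceeds $b_0$. As $R_j\le3b_0$ throughout, this takes $O(n)$ time.

If the text is not finished, then $b_0=O(R)$. From now on we maintain the rows of all positions divisible by $\tau$, sorted both by row and by position. We initialize these samples by one $\LF$ walk, which takes $O(n)$ time with a rank structure on an $O(n)$-bit vector marking the runs. It now suffices to append the next $b=\max\{R_j,b_0\}$ characters, or fewer at the end of the text, in $O(b)$ time and words.

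Call $P_0,\dots,P_j$ \emph{old}. Let $\kappa_i$ be the number of old prefixes smaller than $P_i$. Let $\step_c(k)$ be the number of pairs $(B_j[t],t)$ lexicographically smaller than $(c,k)$. The backward search identity is $\kappa_{i+1}=\step_{T[i]}(\kappa_i)$, and $\kappa_j$ is the row of $\#$. After radix sorting the runs by character and first row, a step is a predecessor search among $R_j$ keys, followed by a prefix-sum lookup. Thus a step, and likewise $\LF$, takes $O(\log n)$ time. Walking to or from a sample converts between old rows and positions in $O(\log^2n)$ time.

Let $K=\tau^3$. Store every $K$ consecutive keys in a dynamic fusion tree~\cite{PT}. On $K$ keys this structure has linear size and takes $O(1+\log K/\log w)=O(1)$ time per insertion or predecessor query. Any $O(b/K)$ independent steps now take $O(b/K)$ time in total: radix sort them in base $\lceil\sqrt n\rceil$, merge them with the first keys of the trees, and search in the trees.

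Cut the new characters into chunks of length $K$, and compute $\kappa_{j+1},\dots,\kappa_{j+b}$ in three stages of $O(b)$ time each.
\begin{enumerate}
\item For all chunks $U$ in parallel, apply the steps of $U$ to $0$ and to $j+1$. This gives the interval $[l,l')$ of old rows whose prefixes end with $U$.
\item Process the chunks in order. If $U=T[i..i+|U|)$, then $\kappa_{i+|U|}-l$ is the number of old prefixes $P_tU$ such that the row of $P_t$ in $B_j$ is below $\kappa_i$. These prefixes form an initial part of $[l,l')$. A binary search with $O(\log n)$ conversions counts them in $O(K)$ time.
\item For all chunks in parallel, apply the steps of the chunk to its now known initial value.
\end{enumerate}

Give position $j$ the key $(2\kappa_j+1,0)$, and each new position $i$ the key $(2\kappa_i,T[i-1])$. Distinct keys are ordered as their prefixes are. If two keys are equal, both positions are new and compare as their predecessors do. So we can sort the new prefixes by radix sorting the keys and then suffix sorting the sequence of keys for $j+b,\dots,j$.

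Finally, replace $\#$ by $T[j]$ in $B_j$, and insert the new rows in sorted order, that of $P_i$ after the first $\kappa_i$ old rows. One merge produces the runs of $B_{j+b}$ and the updated samples.

If $n$ is unknown, start from the guess $2^{\lfloor\eta w\rfloor}\le n$, for a small constant $\eta>0$. Whenever the text outgrows the guess, double the guess and restart. The prefix already read is streamed from its RLBWT in linear time and $O(R)$ words~\cite{BL}. The costs form a geometric series.
\end{proof}

\subsection{Analysis}

In Algorithm 1, computing $\phi$ and visiting the phases take $O(RL^2)$ time. There are $O(RL)$ probes in step (a). A phase removes at most $\Lambda$ points, so steps (b) and (c) make $O(L)$ probes per phrase. Each probe takes $O(L)$ time. Step (e) fetches characters $\lceil z/R\rceil$ times, at cost $O(RL)$ each. The total is $O((R+z)L^2)$, which is $O(RL^3)$ by Lemma~\ref{lem:correct}. Every component uses $O(R)$ words.

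To factorize $V=\overleftarrow{\#T}$, use the mirror image of $\phi$. Point $p$ then stands for the suffix $V[p..n]=\overleftarrow{P_{n-p}}$. The first phrase is a single character. The phrase starting at $p\ge1$ has $len=\ell(p)$, and a witness of $p$ is its source. Its final character is the last character of $P_{n-p-\ell(p)}$, and is fetched through the buffer as before. By Lemma~\ref{lem:probe}, at most one phrase starts in each visited range. So $O(RL)$ probes suffice, and the total time is $O(RL^2)$. We have proved:

\begin{theorem}\label{thm:conv}
Given the RLBWT of $\overleftarrow{\#T}$, with $R$ runs, a deterministic algorithm using $O(R)$ words outputs the LZ77 factorization of $T$, in text order, in time
\[
O\bigl((R+z)\log^2(2+n/R)\bigr)\subseteq O\bigl(R\log^3(2+n/R)\bigr)\subseteq O(n).
\]
In the same space, the LZ77 factorization of $\overleftarrow{\#T}$ is output in $O(R\log^2(2+n/R))$ time.
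\end{theorem}

Together with Lemma~\ref{lem:build}, this gives:

\begin{theorem}\label{thm:text}
The LZ77 factorization of a text of length $n$ over a polynomial integer alphabet can be computed deterministically, in one pass, $O(n)$ time and $O(R\log n)$ bits of working space.
\end{theorem}

The time in Theorem~\ref{thm:text} is optimal when characters are read one at a time. The space is optimal for one pass, as a function of $n$ and $R$, by a standard fooling argument. For $2\le k\le m/2$, consider the strings $X$ of length $m$ made of one run of each of $k$ letters. There are $k!\binom{m-1}{k-1}\ge(m/2)^{k-1}$ of them. With a new letter $\diamond$, the text $X\diamond X\$$ has $R=O(k)$, since the BWT at most doubles the number of runs~\cite{MRRSV}. The last phrase of $X'\diamond X\$$ has $len=m$ if and only if $X'=X$. Hence distinct prefixes $X\diamond$ must lead to distinct memory states, which requires $\Omega(k\log n)$ bits.

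We do not claim that the time in Theorem~\ref{thm:conv} is optimal. The output can have $\Theta(R\log(2+n/R))$ phrases, and our two bounds exceed this by at most two logarithmic factors and one, respectively. Whether the conversion can be done in $O(R\log(2+n/R))$ time and $O(R)$ words remains open.

\end{document}
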